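\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}
\def\Aut{{\rm Aut}}\def\End{{\rm End}}\def\Hom{{\rm Hom}}\def\GL{{\rm GL}}
\def\h{{\mathfrak h}}\def\kk{{\mathfrak k}}\def\mm{{\mathfrak m}}\def\ft{{\mathfrak t}}
\def\A{{\cal A}}\def\CC{{\cal C}}\def\N{{\cal N}}\def\R{{\cal R}}
\def\ep{\varepsilon}

\begin{document}

\title{\bf Partial conjugations of free products, thin modules, and an obstruction to the linearity of loop braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is an open problem whether the loop braid groups, or equivalently the groups of basis-conjugating automorphisms of free groups, are linear. We obtain a partial negative answer, valid for all free products. Let $G$ be a free product of $n\ge 67$ infinite groups, and let $\Sigma(G)$ be the group generated by its inner automorphisms and its partial conjugations. We prove that no complex representation of a finite index subgroup of $\Sigma(G)$ is faithful if the connected algebraic groups generated by the subsets of the set of factors are all reductive. In particular, a faithful representation of a loop braid group of rank at least $67$ cannot send the conjugations by the basis elements to normal matrices. We do not know how to remove the reductivity hypothesis.
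\end{abstract}

\section{Introduction}

Vector spaces and modules in this paper are complex and finite dimensional. We write $[n]=\{1,\dots,n\}$, and $J^c=[n]\setminus J$ for $J\subset[n]$.

Let $A_1,\dots,A_n$ be infinite groups, with $n\geq 2$, and let $G=A_1\ast\dots\ast A_n$. For $I\subset[n]$, let $G_I$ be the subgroup generated by the $A_i$, $i\in I$. Given $J\subset[n]$, $i\notin J$ and $a\in A_i$, the {\it partial conjugation} $\alpha(a,J)$ is the automorphism of $G$ defined by
\[
\alpha(a,J)\,:\ \left\{\begin{array}{ll}
b\mapsto a^{-1}ba&\text{if } b\in A_j,\ j\in J,\\
b\mapsto b&\text{if } b\in A_j,\ j\notin J.
\end{array}\right.
\]
We identify $G$ with its group of inner automorphisms, and denote by $\Sigma(G)$ the subgroup of $\Aut(G)$ generated by $G$ and the partial conjugations.

When every $A_i$ is infinite cyclic, $G$ is a free group $F_n$ with a preferred basis $x_1,\dots,x_n$, and $\Sigma(F_n)$ is McCool's group of basis-conjugating automorphisms \cite{McC}. It has finite index in the loop braid group $LB_n$, also called the welded braid group (see \cite{FRR}, \cite{Dam}). The group $LB_n$ lies between the braid group, which is linear \cite{Big}, \cite{Kra}, and $\Aut(F_n)$, which is not linear for $n\ge3$ \cite{FP}. Whether it is linear is a well-known question; see \cite{BM}, and \cite{AM}, \cite{BS} for related constructions.

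The closest earlier results concern $\Aut(F_n)$. Formanek and Procesi \cite{FP} showed that proper free factors of $F_n$ have virtually solvable image in every representation of $\Aut(F_n)$. Avni and Gelander \cite{AG} recently gave a new proof, and Hanany \cite{Han} extended the conclusion to the whole of $F_n$, for $n\ge 3$, over $\C$. All these arguments start from the transvections $x_i\mapsto x_iw$, which do not belong to $\Sigma(F_n)$. Here we give an obstruction which uses partial conjugations only.

\begin{defn}
Let $\Gamma$ be a finite index subgroup of $\Sigma(G)$ and let $\rho:\Gamma\to\GL(V)$ be a representation. Let $H_i$ be the identity component of the Zariski closure of $\rho(\Gamma\cap A_i)$, and let $H_I$ be the (closed, connected) subgroup generated by the $H_i$, $i\in I$. We say that $\rho$ is {\it factorwise reductive} if $H_I$ is reductive for every $I\subset[n]$.
\end{defn}

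\begin{thm}\label{main}
Let $n\ge67$, let $\Gamma$ be a finite index subgroup of $\Sigma(G)$, and let $\rho$ be a factorwise reductive representation of $\Gamma$. Then $\rho$ is not injective on $\Gamma\cap G$.
\end{thm}

A closed subgroup of $\GL_d(\C)$ which is stable under taking adjoints is reductive, and the Zariski closure of the group generated by a normal matrix is stable under taking adjoints. Hence we have the following.

\begin{cor}\label{normal}
For $n\geq 67$, there is no faithful representation $LB_n\to\GL_d(\C)$ which sends the conjugations by $x_1,\dots,x_n$ to normal (for instance, unitary or real symmetric) matrices.
\end{cor}

The braid groups behave differently. The pure braid group on $n+1$ strands, modulo its center, is a subgroup of $\Sigma(F_n)$ containing $F_n$, and it has faithful unitary representations by \cite{Big}, \cite{Kra}, \cite{Bud}. Note also that, by grouping the factors in pairs, one can apply Theorem \ref{main} to any free product of at least $134$ non-trivial groups, such as a universal Coxeter group.

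\paragraph{Remark.}
Theorem \ref{main} falls short of settling the linearity problem. A representation which is faithful on $G$ remains so after semisimplification, so one may always assume that $H_{[n]}$ is reductive. We cannot arrange the same for the proper subsets of $[n]$, and their reductivity is used throughout, beginning with Proposition \ref{key}. We have not tried to optimize the number $67$.

\bigskip
The proof is by contradiction. In Section \ref{S2} we restate the hypotheses in terms of algebraic groups. In Section \ref{S3} we introduce {\it thin} modules, in which the subspaces moved by the different factors are linearly independent, and we show that the partial conjugations produce a faithful thin module. Section \ref{S4} shows that a simple Lie algebra which involves many factors can act on a thin module only as a classical Lie algebra acts on its natural module. The dimension counts there are of the kind introduced by Scott \cite{Sco} and used by Katz \cite{Kat} for the index of rigidity. In Section \ref{S5} we deduce that a certain non-solvable subgroup of $G$ has nilpotent image.

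We use standard facts on algebraic groups and Lie algebras freely \cite{Bor}, \cite{Bou}. We also use the following property of a free product of at least two infinite groups: its non-trivial normal subgroups are not solvable, and finitely many of them always have non-trivial intersection.

\section{Conjugating systems}\label{S2}

\begin{defn}\label{system}
A {\it conjugating system of rank $n$} consists of a free product $G=A_1\ast\dots\ast A_n$ of infinite groups and a faithful representation $\rho:G\to\GL(V)$ such that:
\begin{description}
\item{(i)} for every $I\subset[n]$, the Zariski closure $H_I$ of $\rho(G_I)$ is connected and reductive;
\item{(ii)} for every $J\subset[n]$ and $g\in H_{J^c}$, there is $\gamma\in\GL(V)$ such that $\gamma$ centralizes $H_{J^c}$ and $g\gamma$ centralizes $H_J$.
\end{description}
We denote by $\h_I\subset\End(V)$ the Lie algebra of $H_I$. It is generated by the $\h_i$, $i\in I$. We denote by $Z(I)$ its centralizer in $\End(V)$.
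\end{defn}

For fixed $J$, the pairs $(g,\gamma)$ as in (ii) form a closed subgroup of $H_{J^c}\times\GL(V)$. Condition (ii) says that this subgroup maps onto $H_{J^c}$.

\begin{lemma}\label{reduce}
Suppose that a factorwise reductive representation $\rho$ of $\Gamma$ is injective on $\Gamma\cap G$. Then there is a conjugating system of rank $n$.
\end{lemma}

\begin{proof}
Replace each $A_i$ by a finite index subgroup so small that $A_i\subset\Gamma$, that $\rho(A_i)\subset H_i$, and that $\alpha(a,J)\in\Gamma$ for all $a\in A_i$ and all $J\not\ni i$. Then $\rho(A_i)$ is dense in $H_i$, and (i) holds. If $i\notin J$ and $g=\rho(a)$ with $a\in A_i$, then $\gamma=\rho(\alpha(a,J))$ satisfies (ii). The elements $g$ for which (ii) holds form a closed subgroup, being the image of a homomorphism of algebraic groups. This subgroup is therefore $H_{J^c}$.
\end{proof}

\begin{lemma}\label{abc}
In a conjugating system, let $J\subset[n]$ and $g\in H_{J^c}$.

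\smallskip
(1) Some element of $\GL(V)$ centralizes $H_{J^c}$ and conjugates $H_J$ as $g$ does.

\smallskip
(2) Some element of $\GL(V)$ centralizes $H_J$ and conjugates $H_{J^c}$ as $g$ does.

\smallskip
(3) We have $\h_{J^c}\subset Z(J^c)+Z(J)$.
\end{lemma}

\begin{proof}
For (1) take $\gamma^{-1}$, and for (2) take $g\gamma$. A surjective homomorphism of complex algebraic groups is surjective on Lie algebras. So, for $y\in\h_{J^c}$, there is $y'\in Z(J^c)$ with $y+y'\in Z(J)$, which gives (3).
\end{proof}

\section{Thin modules}\label{S3}

Fix a conjugating system. By an {\it $I$-module} we mean a vector space $M$ with an action of each $\h_i$, $i\in I$, which is completely reducible under $(\h_i)_{i\in I'}$ for every $I'\subset I$. Every completely reducible $\h_I$-module is an $I$-module, since $\h_{I'}$ is reductive in $\h_I$. Duals and tensor products of $I$-modules are $I$-modules, and we may twist the action of each $\h_i$ by a character. For $I'\subset I$, we write $M^{I'}$ for the subspace killed by all the $\h_i$, $i\in I'$, and we set $M_{I'}=\sum_{i\in I'}\h_iM$. Thus $M=M^{I'}\oplus M_{I'}$.

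\begin{defn}
An $I$-module $M$ is {\it thin} if the sum of the subspaces $M_i$, $i\in I$, is direct.
\end{defn}

For a partition $I=I'\sqcup I''$, we have $M^{I'}\cap M^{I''}=M^I$ and $M_{I'}+M_{I''}=M_I$. It follows that
\begin{equation}\label{scott}
\dim(M_{I'}\cap M_{I''})=\dim M-\dim M^{I'}-\dim M^{I''}+\dim M^I .
\end{equation}
The right hand side is the codimension of $M^{I'}+M^{I''}$. So $M$ is thin if and only if $M=M^{I'}+M^{I''}$ for all partitions of $I$. Thinness passes to duals, direct sums, submodules and quotients, and a thin $I$-module is a thin $I'$-module for $I'\subset I$.

Let $H_I$ act on $\End(V)$ by conjugation. We denote by $\N_I$ the largest thin $I$-submodule of $\End(V)$.

\begin{prop}\label{key}
If $I\cap J=\emptyset$, then $\h_J\subset\N_I$.
\end{prop}

\begin{proof}
Let $M$ be the span of the elements $gzg^{-1}$, for $g\in H_I$ and $z\in\h_J$, and let $I=I'\sqcup I''$. Lemma \ref{abc}(3), applied to $I''$, gives $\h_J\subset Z(I')+Z(I'')$. By Lemma \ref{abc}(1), $gzg^{-1}$ is the conjugate of $z$ by an element which centralizes $H_I$. Conjugation by such an element preserves $Z(I')$ and $Z(I'')$. Hence $M\subset Z(I')+Z(I'')$. As $H_I$ is reductive, there is an equivariant projection $\End(V)\to M$. Applying it, we get $M=M^{I'}+M^{I''}$.
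\end{proof}

\begin{prop}\label{thinsystem}
If there is a conjugating system of rank $n$, then there is a conjugating system of rank $n-1$ whose underlying module is thin.
\end{prop}

\begin{proof}
Let $I=[n-1]$, and consider the action of $G_I$ on $M=\N_I$. An element of its kernel centralizes $\h_n$, by Proposition \ref{key}. It then centralizes $H_n$, hence $A_n$, and so it is trivial. Condition (i) is inherited.

Let $J\subset I$ and $g\in H_{I\setminus J}$, and let $\gamma$ be as in (ii). It is enough to check that conjugation by $\gamma$ preserves $M$. Since $\gamma$ normalizes $H_I$, the space $M'=\gamma^{-1}M\gamma$ is an $I$-submodule. Conjugation by $\gamma$ carries $M'_i$ to $M_i$ if $i\in I\setminus J$, and to $g^{-1}\cdot M_i$ if $i\in J$. Now $g$ acts trivially on $M/M_{I\setminus J}$, so these subspaces of $M$ are again independent. Thus $M'$ is thin, and $M'=M$ by maximality.
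\end{proof}

\section{Large ideals}\label{S4}

\begin{defn}
A simple ideal $\kk$ of $\h_I$ is {\it large} if there is a subset $S\subset I$ of cardinality $22$ such that the adjoint action of $G_S$ on $\kk$ is faithful. In that case each $\h_i$, $i\in S$, has non-zero projection to $\kk$.
\end{defn}

By a {\it natural module} of ${\mathfrak{sl}}(U)$, ${\mathfrak{so}}(U)$ or ${\mathfrak{sp}}(U)$ we mean $U$ or $U^*$. This section is devoted to the following statement.

\begin{prop}\label{class}
Let $M$ be an irreducible $\h_I$-module which is thin. Then at most one large ideal of $\h_I$ acts non-trivially on $M$. Such an ideal is classical, of rank at least $13$, and $M$ is a sum of copies of one of its natural modules.
\end{prop}

We first treat tensors of degree two.

\begin{lemma}\label{two}
Let $X$ be a thin $\{1,2\}$-module with $X_1\ne0$ and $X_2\ne0$. Then none of $X\otimes X^*$, $\Lambda^2X$, $S^2X$ is thin.
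\end{lemma}

\begin{proof}
Suppose that on each irreducible summand of $X$ one of $\h_1,\h_2$ acts trivially. Then $X_1$ and $X_2$ are submodules, and each of the three modules contains $Y=X_1\otimes X_2$ or $Y=X_1\otimes X_2^*$. We have $Y_1=Y=Y_2$, so $Y$ is not thin. We may therefore assume that $X$ is irreducible. Then $X=X_1\oplus X_2$. Let $\pi_i$ be the projection onto $X_i$ along $X^i$.

The actions of $\h_1$ and $\h_2$ do not commute, since otherwise $X_1$ would be a proper submodule. A non-zero commutator $[x,y]$, with $x\in\h_1$ and $y\in\h_2$, lies in $\End(X)_1\cap\End(X)_2$. So $X\otimes X^*$ is not thin.

There are non-zero $v\in X_1$ and $w\in X_2$ with $\pi_2v\in\C w$ and $\pi_1w\in\C v$. Indeed, if $\pi_2$ is injective on $X_1$, take an eigenvector $v$ of $\pi_1\pi_2$ in $X_1$ and put $w=\pi_2v$. Proceed symmetrically if $\pi_1$ is injective on $X_2$. In the remaining case take $v$ and $w$ in the two kernels. Now
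\[
0\ne v\wedge w=v\wedge(w-\pi_1w)\in X_1\wedge X^1\subset(\Lambda^2X)_1,
\]
and likewise $v\wedge w\in(\Lambda^2X)_2$. So $\Lambda^2X$ is not thin.

Let $p=\dim X_1$ and $q=\dim X_2$, with $p\le q$, say. Then $\dim X^1=q$ and $\dim X^2=p$. If $S^2X$ were thin, we would have
\[
\dim(S^2X_1)^1+\dim(S^2X_2)^2\ge pq .
\]
Let $m_\beta$ denote the multiplicity of the irreducible $\h_i$-module $\beta$ in $X_i$. A pair $\beta\not\simeq\beta^*$ contributes $m_\beta m_{\beta^*}$ to $\dim(S^2X_i)^i$. A symplectic $\beta$ contributes $m_\beta(m_\beta-1)/2$. An orthogonal $\beta$, which is non-trivial and so has dimension at least $3$, contributes $m_\beta(m_\beta+1)/2$. For $i=1$ this gives $\dim(S^2X_1)^1\le p^2/4$. For $i=2$, observe that the sum of $X_1$ and the $\h_2$-module generated by $\pi_2X_1$ is a submodule of $X$. So $\pi_2X_1$ generates $X_2$, and $m_\beta\le p\dim\beta$. This gives $\dim(S^2X_2)^2\le pq/2+q/6$. Since $p^2/4+pq/2+q/6<pq$, the module $S^2X$ is not thin.
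\end{proof}

In the next proof, weights are counted with multiplicity. Consider an irreducible module of dimension greater than $1$ over a reductive Lie algebra. At most one of its weights is fixed by the Weyl group. The corresponding weight space embeds in the sum of the weight spaces obtained by adding a simple root, and also in the sum of those obtained by subtracting one. Therefore:

\smallskip
$(\ast)$ {\it At most one third of the weights of such a module are fixed by the Weyl group. If the zero weight space of a completely reducible module has codimension $r$, then its invariants have codimension at most $3r/2$.}

\begin{lemma}\label{natural}
Let $M$ be as in Proposition \ref{class}, and let $\kk$ be a large ideal acting non-trivially on $M$. Write $M=X\otimes Y$, where $X$ is an irreducible $\kk$-module and $Y$ is an irreducible module over the complementary ideal. Then $\kk$ is classical of rank at least $13$, and $X$ is natural.
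\end{lemma}

\begin{proof}
Put $\ep=1/21$, and let $S$ be as in the definition of a large ideal. Since $\sum_{i\in S}\dim M_i\le\dim M$, two indices of $S$, say $1$ and $2$, satisfy $\dim M_i\le\ep\dim M$. Let $\ft_i$ be a Cartan subalgebra of $\h_i$, for $i=1,2$.

\smallskip\noindent{\it Step 1: normalization.}
Let $\chi_i$ be a weight of $\ft_i$ on $X$ of largest multiplicity. The zero weight has proportion at least $1-\ep$ in $M$. So $\chi_i$ has proportion at least $1-\ep$ in $X$, and then $-\chi_i$ has proportion at least $1-2\ep$ in $Y$. In particular $\chi_i$ is fixed by the Weyl group of $\h_i$, and extends to a character of $\h_i$. Twist $X$ by $-\chi_i$ and $Y$ by $\chi_i$, for $i=1,2$, and call the resulting $\{1,2\}$-modules $X'$ and $Y'$. By $(\ast)$, and because $6\ep<1$, some non-zero vector of $Y'$ is killed by $\h_1$ and $\h_2$. Hence $X'$ embeds in $M$, and $X'$ is thin.

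\smallskip\noindent{\it Step 2: the rank.}
Some element of $\ft_1$ projects to a non-zero element $\bar x$ of a Cartan subalgebra of $\kk$. All the weights of the $\kk$-module $X$, except a proportion at most $\ep$, take one and the same value on $\bar x$. The same holds, with the same value, for each conjugate of $\bar x$ under the Weyl group. If $\ell$ is the rank of $\kk$, then $\ell+1$ of these conjugates form an affine basis of the Cartan subalgebra, and a weight which is constant on this basis is zero. By $(\ast)$ we get $(\ell+1)\ep\ge2/3$, that is, $\ell\ge13$. So $\kk$ is classical. Let $U$ be a natural module. In type $A$ we extend the action on $X$ to ${\mathfrak{gl}}(U)$, the center acting trivially.

\smallskip\noindent{\it Step 3: a subalgebra containing $\h_1$ and $\h_2$.}
In types $B,C,D$, let $r_i$ be the codimension of the zero weight space of $\ft_i$ in $U$; it is even. In type $A$, let $r_i$ be the codimension of a largest weight space. If $2r_i<\dim U$, the corresponding weight extends to a character of $\h_i$, and we twist the action of $\h_i$ on $U$ so as to make it zero. In all cases $r_i\geq1$, and we may assume that $r=r_1\ge r_2$.

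If $3r\ge\dim U$, put $E=U$. Otherwise $\dim(\h_1U+\h_2U)\le3r$ by $(\ast)$. We then choose a decomposition $U=E\oplus E'$ of $\{1,2\}$-modules with $E'$ trivial and $\dim E=3r$, orthogonal in types $B,C,D$. Let $\mm$ be ${\mathfrak{gl}}(E)$, ${\mathfrak{so}}(E)$ or ${\mathfrak{sp}}(E)$, according to the type. The action of $\h_i$ on $U$ is a homomorphism $f_i:\h_i\to\mm$, and $\h_i$ acts on $X'$ through $f_i$, up to a character.

Let $x\in\mm$ be the image of a generic element of $\ft_1$. We claim that, in an irreducible $\mm$-module of dimension $d>1$, every eigenspace of $x$ has codimension at least $d/18$. Write $x=(x_1,\dots,x_k)$ in the usual coordinates of a Cartan subalgebra of $\mm$; here $k\ge3$. By $(\ast)$, it suffices to show the following for any $c\in\C$ and any weight $w$ not fixed by the Weyl group: a random conjugate $w'$ of $w$ satisfies $w'(x)\ne c$ with probability at least $1/12$.

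In type $A$, no value is taken by more than $2k/3$ of the $x_a$. Two given distinct coordinates of $w$ are thus sent to positions where the coordinates of $x$ differ with probability at least $1/3$, and exchanging them then changes $w'(x)$. This gives probability at least $1/6$. In the other types, at least $k/3$ of the $x_a$ are non-zero. So, with probability at least $1/3$, we have $w'_ax_a\neq0$ for some $a$. The four even sign changes on three coordinates including $a$ then do not all give the same value. This gives probability at least $1/12$, and the claim follows.

By the claim, the one-dimensional $\mm$-submodules of $X$ span a subspace of proportion at least $1-18\ep$. The zero weight space of each $\ft_i$ in $X'$ has proportion at least $1-\ep$. Since $20\ep<1$, there is an $\mm$-stable line $L$ on which $\h_1$ and $\h_2$ act trivially in $X'$. In particular $E\neq U$. Put $\widetilde X=X\otimes L^*$. The pullback of this $\mm$-module by $f_1$ and $f_2$ is exactly $X'$, so all its summands are thin.

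\smallskip\noindent{\it Step 4: conclusion.}
As an $\mm$-module, $\kk$ (or ${\mathfrak{gl}}(U)$ in type $A$) is the sum of $\mm$, a trivial module, and copies of $E$ and $E^*$. If neither $E$ nor $E^*$ occurred in $\widetilde X$, the $\mm$-invariants of $\widetilde X$ would form a proper non-zero $\kk$-submodule of $X$. So one of them occurs, and $E$ is thin.

Up to duality and the addition of a trivial summand, each non-trivial irreducible $\mm$-submodule of $(E\oplus E^*)^{\otimes 2}$ is one of $E\otimes E^*$, $\Lambda^2E$, $S^2E$. By Lemma \ref{two}, none of them occurs in $\widetilde X$. It follows that the sum of the isotypic components of $\widetilde X$ of types $\C$, $E$ and $E^*$ is $\kk$-stable, hence is everything.

Consider now a weight of the $\kk$-module $X$. In type $A$, subtract from all its coordinates the common value of the coordinates of the weight of $L$. Then at most one of the first $k$ coordinates is non-zero, and it equals $\pm1$. Since the set of weights is invariant under all permutations of the coordinates, the same is true of the whole weight. So $X$ is $U$ or $U^*$.
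\end{proof}

\paragraph{Proof of Proposition \ref{class}.}
In view of Lemma \ref{natural}, it remains to exclude that a second large ideal $\kk'$ acts non-trivially on $Y$. Let $S$ and $S'$ be subsets of $I$ attached to $\kk$ and $\kk'$. Choose a partition $I=I'\sqcup I''$ such that both parts contain at least two elements of $S$ and of $S'$. For $T=X,Y$, put
\[
h(T)=\dim\big(\End(T)_{I'}\cap\End(T)_{I''}\big).
\]
Since $G_S$ acts faithfully on $\kk$, some $y\in\h_{I''}$ does not commute on $X$ with the semisimple algebra ${\mathfrak a}=[\h_{I'},\h_{I'}]$. The annihilator in $\mathfrak a$ of a non-invariant vector has codimension at least $2$, because a subalgebra of codimension $1$ contains a Borel subalgebra. So $[{\mathfrak a},y]$ has dimension at least $2$ in $\End(X)$, and $h(X)\ge2$. Similarly $h(Y)\geq2$. By (\ref{scott}),
\[
\dim\End(T)^{I'}+\dim\End(T)^{I''}=(\dim T)^2+1-h(T)<(\dim T)^2 .
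\]
The Cauchy--Schwarz inequality, applied to the multiplicities of the irreducible $\h_{I'}$-modules, gives
\[
\dim M^{I'}=\dim\Hom_{\h_{I'}}(X^*,Y)\le\big(\dim\End(X)^{I'}\cdot\dim\End(Y)^{I'}\big)^{1/2},
\]
and likewise for $I''$. A second application yields $\dim M^{I'}+\dim M^{I''}<\dim X\cdot\dim Y$. This contradicts the thinness of $M$.\hfill$\square$

\section{Proof of the main theorem}\label{S5}

In this section we fix a conjugating system whose module $V$ is thin. Let $\kk_I$ be the sum of the large ideals of $\h_I$, and let $K_I$ be the corresponding connected subgroup of $H_I$. Let $\A_I\subset\End(V)$ be the associative algebra generated by $\kk_I$, the identity of $V$ not being adjoined. By Proposition \ref{class},
\[
\A_I=\bigoplus_U\End(U),
\]
where $U$ runs over the natural modules of the large ideals which occur in $V$. We denote by $P_I$ the unit of $\A_I$, and we put $\A_I^0=[\A_I,\A_I]=\bigoplus_U{\mathfrak{sl}}(U)$.

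Let $I\subset I'$. If a large ideal of $\h_I$ has non-zero projection to a simple ideal of $\h_{I'}$, then this projection is injective and $G_I$-equivariant, so the latter ideal is large as well. Hence $\kk_I\subset\kk_{I'}$ and $\A_I\subset\A_{I'}$. Note also that $\kk_I$ is spanned by long root elements, and that such an element acts on each $U$ with square zero and with rank at most $2$.

\begin{lemma}\label{compress}
If $I\cap J=\emptyset$ and $z\in\A_J^0$, then $P_IzP_I$ commutes with $\A_I$.
\end{lemma}

\begin{proof}
Write $P=P_I$. Let $\CC$ be the centralizer of $\A_I$ in $\End(PV)$, and put ${\cal Z}=\{z\in\End(V):PzP\in\CC\}$.

\smallskip\noindent{\it Step 1: $\N_I\subset{\cal Z}$.}
The map $z\mapsto PzP$ is $H_I$-equivariant, so $P\N_IP$ is thin. By Proposition \ref{class}, its irreducible $\kk_I$-submodules are trivial or natural. On the other hand, $\End(PV)$ is a sum of modules $U^*\otimes U'$, with $U$ and $U'$ natural. As the ranks are at least $13$, these have no natural summand. So $\kk_I$ acts trivially on $P\N_IP$. In particular $\h_J\subset{\cal Z}$, by Proposition \ref{key}.

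\smallskip\noindent{\it Step 2: if $J=J'\sqcup J''$, $z_1\in\h_{J'}$ and $z_2\in\h_{J''}$, then $z_1z_2\in{\cal Z}$.}
Let $g\in K_I$. By Lemma \ref{abc}(1), applied to $J'$, the element $[gz_1g^{-1},z_2]$ is the conjugate of $[z_1,z_2]$ by an element centralizing $H_I$. It therefore lies in $\N_I$. Put
\[
c_i=Pz_iP\in\CC,\qquad B=Pz_1(1-P)z_2P,\qquad B'=Pz_2(1-P)z_1P .
\]
As $g$ is the identity on $(1-P)V$, we have
\[
P[gz_1g^{-1},z_2]P=[c_1,c_2]+gB-B'g^{-1}.
\]
Thus $gB-B'g^{-1}\in\CC$ for all $g\in K_I$. It follows that $c=B-B'\in\CC$, and that $xB+B'x\in\CC$ for all $x\in\kk_I$.

Let $x$ be a long root element. Then $xB+B'x$ maps $\ker x$ into ${\rm im}\,x$. But $\ker x\not\subset{\rm im}\,x$ in every $U$, so the only element of $\CC$ with this property is $0$. Hence $xB+B'x=0$ for all $x\in\kk_I$, which means that $B-c/2$ anticommutes with $\kk_I$. It then also commutes with $[\kk_I,\kk_I]=\kk_I$, so it vanishes. Finally $Pz_1z_2P=c_1c_2+B\in\CC$.

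\smallskip\noindent{\it Step 3: $\A_J^0\subset{\cal Z}$.}
Let ${\cal Z}_J$ be the intersection of $\cal Z$ with the associative algebra generated by $\h_J$. By Lemma \ref{abc}(2), applied to $I$, it is stable under conjugation by $H_J$. Let $\kk$ be a large ideal of $\h_J$, with attached set $S$, and let $U$ be a natural module of $\kk$ occurring in $V$. Write $\bar z\in\End(U)$ for the action of $z\in\h_J$. Choose $J=J'\sqcup J''$ with at least two elements of $S$ in each part, and put ${\mathfrak a}'=[\h_{J'},\h_{J'}]$ and ${\mathfrak a}''=[\h_{J''},\h_{J''}]$. Since $G_S$ acts faithfully on $\kk$, these two semisimple algebras do not commute on $U$.

Let $y\in\h_{J'}$. By Lemma \ref{abc}(3), applied to $J''$, there is a derivation of $\h_J$ equal to ${\rm ad}\,y$ on $\h_{J'}$ and to $0$ on $\h_{J''}$. It preserves $\kk$ and the complementary ideal, and it is inner on $\kk$. Consequently ${\rm tr}(\bar z_1\bar z_2)=0$ for all $z_1\in{\mathfrak a}'$ and $z_2\in{\mathfrak a}''$. If all such $\bar z_1$ and $\bar z_2$ anticommuted, then ${\mathfrak a}''$ would commute on $U$ with $[{\mathfrak a}',{\mathfrak a}']={\mathfrak a}'$. So we can choose $z_1,z_2$ such that $s=\bar z_1\bar z_2+\bar z_2\bar z_1$ is non-zero and has trace zero.

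By Step 2, $z_1z_2+z_2z_1\in{\cal Z}_J$. Project this element onto the invariants of the ideal complementary to $\kk$, and subtract its $\kk$-invariant part. The result still lies in ${\cal Z}_J$. Because $z_1,z_2\in[\h_J,\h_J]$ have trace zero in every $\h_J$-module, this result is the element of $\A_J$ which acts as $s$ on $U$, as the transpose of $s$ on $U^*$, and as zero on the other natural modules.

In types $B,C,D$, the $\kk$-module ${\mathfrak{sl}}(U)$ is the sum of $\kk$ and the irreducible module of self-adjoint operators of trace zero, and $s$ lies in the latter. In type $A$, if $U^*$ does not occur in $V$, then $\kk$ is already the summand ${\mathfrak{sl}}(U)$. If it does occur, then ${\mathfrak{sl}}(U)\oplus{\mathfrak{sl}}(U^*)$ is the sum of $\kk=\{(x,-x^t)\}$ and the irreducible module $\{(x,x^t)\}$. In every case ${\cal Z}_J$ contains the summands of $\A^0_J$ attached to $\kk$.
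\end{proof}

Assume now that the rank is at least $66$, and choose disjoint sets of indices $S_1,S_2,S_3$ of cardinality $22$. We abbreviate $\kk_{S_i}$, $\A_{S_i}$, $P_{S_i}$ to $\kk_i$, $\A_i$, $P_i$, and $\A_{S_i\cup S_j}$ to $\A_{ij}$. From here on $P$ is the unit of $\A_{12}$, and $e_U$ is the unit of a summand $\End(U)$ of $\A_{12}$. Let $\R\subset\A_{12}$ be the algebra generated by $\A_1$ and $\A_2$, and let $\cal I$ be the ideal of $\R$ generated by $[\kk_1,\kk_2]$.

\begin{lemma}\label{zero}
Let $\End(U)$ be a summand of $\A_{12}$ such that $\cal I$ does not act nilpotently on $U$. Then $\R\,\A_3\,\End(U)\,\A_3\,\R=0$.
\end{lemma}

\begin{proof}
{\it Step 1: $Pze_U=0$ for $z\in\A_3^0$.}
By Lemma \ref{compress}, $c=PzP$ commutes with $\A_{12}$. Let $x\in\kk_1$ and $y\in\kk_2$. The same lemma, with $I=S_2\cup S_3$ and $J=S_1$, gives $P_2[x,y]z=0$, whence $P_2[x,y]c=0$. Symmetrically $P_1[x,y]c=0$. Write $e_UV=U\otimes W$. There $\A_{12}$ acts on the first factor and $c$ acts on the second. So, if $ce_U\ne0$, then $P_1[x,y]$ and $P_2[x,y]$ vanish on $U$. In that case $\R\,{\cal I}$ vanishes on $U$, contrary to the hypothesis.

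\smallskip\noindent{\it Step 2: $Pzmz'P=0$ for $z,z'\in\A_3$ and $m\in{\mathfrak{sl}}(U)$.}
The algebra $\A_3$ is spanned by products $z=z_1z_2$ with $z_1,z_2\in\A_3^0$. Lemma \ref{compress}, with $I=S_3$ and $J=S_1\cup S_2$, gives $z_1z_2mz'=z_1mz_2z'$. Now apply Step 1.

\smallskip\noindent{\it Step 3.}
Fix $z,z'\in\A_3$, put $\Omega=Pze_Uz'P$, and let $\tau$ be the normalized trace of $\End(U)$. By Step 2,
\begin{equation}\label{omega}
Pzmz'P=\tau(m)\,\Omega\qquad\text{for all } m\in\End(U).
\end{equation}
It remains to prove that $\R\,\Omega=0$, and for this it suffices that $P_1\Omega=P_2\Omega=0$.

If $\A_1\A_2$ vanished on $U$, then so would ${\cal I}^2$. Hence there are long root elements $a\in\kk_1$ and $b\in\kk_2$ with $ab\ne0$ on $U$. We have $[a,z]\in\A_{13}^0$, so Lemma \ref{compress}, with $I=S_2$ and $J=S_1\cup S_3$, gives
\[
b(az-za)P_2=P_2(az-za)b .
\]
Multiply on the right by $mz'P$ and use (\ref{omega}). For all $m\in\End(U)$ we obtain
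\begin{equation}\label{four}
\tau(P_2m)\,ba\Omega-\tau(aP_2m)\,b\Omega=\tau(bm)\,P_2a\Omega-\tau(abm)\,P_2\Omega .
\end{equation}
We claim that, on $U$, the operator $ab$ is not of the form $\lambda_1P_2+\lambda_2aP_2+\lambda_3b$. Recall that $a^2=b^2=0$. Multiplying such a relation on the right by $b$ gives $\lambda_1b+\lambda_2ab=0$. Multiplying this on the left by $a$ gives $\lambda_1=0$, and then $\lambda_2=0$. Finally, $ab=\lambda_3b$ implies $\lambda_3ab=0$, so $ab=0$, which is false.

We can therefore choose $m$ such that $\tau(abm)\ne0$ while the other three traces in (\ref{four}) vanish. Thus $P_2\Omega=0$. By symmetry $P_1\Omega=0$.
\end{proof}

\paragraph{Proof of Theorem \ref{main}.}
Suppose that $\rho$ is injective on $\Gamma\cap G$. By Lemma \ref{reduce} and Proposition \ref{thinsystem}, there is a conjugating system of rank at least $66$ whose module $V$ is thin. We use the above notation for this system, and regard its group as a subgroup of $\GL(V)$.

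Let $i\in\{1,2,3\}$. The group $G_{S_i}$ acts with non-trivial kernel on each simple ideal of $\h_{S_i}$ which is not large. The intersection of these kernels is a non-trivial normal subgroup, contained in the product of $K_{S_i}$ and the center of $H_{S_i}$. Its commutator subgroup $N_i$ is thus an infinite subgroup of $K_{S_i}\subset1+\A_i$. The groups $N_1,N_2,N_3$ generate their free product.

The subgroup $[N_1,N_2]$ is not solvable, and lies in $1+{\cal I}$. Put $d=\dim V$ and ${\cal J}={\cal I}^d$. The $d$-th term $N$ of the lower central series of $[N_1,N_2]$ is an infinite subgroup of $1+{\cal J}$. The algebra $\cal J$ is contained in $\R$, and also in the sum of those $\End(U)$ to which Lemma \ref{zero} applies. Hence
\[
{\cal J}\,\A_3\,{\cal J}\,\A_3\,{\cal J}=0 .
\]
Let $\cal L$ be the span of the alternating products, of length at least $2$, of elements of $\cal J$ and $\A_3$. Alternating products of length at least $6$ vanish, so ${\cal L}^5=0$. The group $[N,N_3]$ is contained in $1+{\cal L}$, and is therefore nilpotent. But it is a non-trivial normal subgroup of $N\ast N_3$, a free product of two infinite groups. This contradiction proves the theorem.\hfill$\square$

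\end{document}
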